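\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\tA}{\tilde A}
\newcommand{\tI}{\tilde I}
\newcommand{\TV}{\mathrm{TV}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{asspt}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\title{Semi-parametric Bernstein--von Mises Theorem\\ for Arbitrary Priors in Linear Inverse Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Bayesian inference on a Euclidean parameter $\theta$ of a linear operator that acts on an unknown function $f$, with the result observed in white noise. Existing Bernstein--von Mises theorems for $\theta$ combine smoothing properties of the operator, a posterior contraction rate, and approximate shift invariance of the prior. We show that all three can be dropped if the prior is specified in the right coordinates. For scalar $\theta$ there is an explicit linear change of variables $f=T_\theta h$ such that, with $\theta$ and $h$ a priori independent, the theorem holds in total variation for every prior on $h$ and every truth in its support, provided only that the posterior of $\|f\|$ stays bounded in probability. When $f$ is also observed directly, the theorem holds without this proviso outside a set of noise levels of density zero, and we construct a prior for which exceptional noise levels do occur. No other change of variables works for all priors. For vector $\theta$ one exists exactly when a curvature vanishes. In the heat equation and in semi-blind deconvolution the results also remove the smoothness restrictions for standard independent priors.
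\end{abstract}

\section{Introduction}

In many inverse problems the forward operator is known only up to a few physical constants, and these constants are what the experiment is meant to measure. Examples are the diffusivity of a rod with unknown initial temperature, the position of a blurring kernel, and the rate constants of a reaction driven by an unknown input. The function on which the operator acts is then a nuisance parameter.

A Bayesian puts a prior on both unknowns and reports the marginal posterior of the constants. The resulting credible sets are efficient confidence sets if a Bernstein--von Mises (BvM) theorem holds. In regular parametric models this is the case for every prior with a positive continuous density. With an infinite-dimensional nuisance parameter, fine details of the prior matter. Two very similar Gaussian priors can give different answers \cite{CastilloBias}, and adaptive priors can create a bias \cite{CR}.

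We study the observation
\begin{equation}\label{eq:model}
X^n=A_\theta f+\frac1{\sqrt n}\dot W .
\end{equation}
Here $\theta\in\Theta\subset\RR^d$, the $A_\theta:H\to G$ are bounded linear operators between separable real Hilbert spaces, and $\dot W$ is the iso-Gaussian process for $G$. The leading case is the model of Magra, van der Vaart and van Zanten \cite{MVZ}, in which $f$ and $K_\theta f$ are observed in independent noise:
\begin{equation}\label{eq:paired}
G=H\times H,\qquad A_\theta f=(f,K_\theta f).
\end{equation}
We call this the \emph{paired model}.

For $d=1$, a BvM theorem is proved in \cite{MVZ} under conditions of three kinds. The operators must map into a space whose unit ball has a finite entropy integral. The posterior of $f$ must contract faster than $n^{-1/4}$, unless the operators have special structure. Finally, the prior must be nearly invariant under shifts in the least favorable direction. The extension to \eqref{eq:model} by Magra and van der Vaart \cite{MV} has conditions of the same three kinds. Such conditions are verified one prior at a time, and they typically tie the regularity of the prior to the unknown regularity of $f$.

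Our main result, Theorem~\ref{thm:main}, dispenses with all three. In the paired model with $d=1$ it reads as follows. Assume only that $\theta\mapsto K_\theta$ is continuously differentiable in operator norm, and let $T_\theta$ be an invertible solution of
\[
\dot T_\theta=-(I+K_\theta^*K_\theta)^{-1}K_\theta^*\dot K_\theta\,T_\theta .
\]
Draw $\theta$ from a positive continuous density, draw $h$ independently from \emph{any} probability measure on $H$, and set $f=T_\theta h$. Then the BvM theorem holds at every truth in the support of the prior at which $\theta$ is identifiable and has positive information, as long as the posterior of $\|f\|$ does not escape to infinity. The prior depends neither on $n$ nor on the data. It can be discrete, hierarchical, or the law of a generative network. The true function needs no smoothness, and the posterior of $f$ is not assumed to be consistent. The support condition is the one in Schwartz's theorem on weak consistency \cite{Schwartz}.

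We also determine the limits of this phenomenon. For a completely unrestricted prior, the BvM theorem holds outside a set of $n$ of density zero (Theorem~\ref{thm:density}), and this exceptional set cannot be removed (Theorem~\ref{thm:counter}). The change of variables is the only one that works for all priors, and for $d\ge2$ it exists precisely when a curvature vanishes (Proposition~\ref{prop:converse}). When the curvature does not vanish, the main theorem still covers all priors with a corresponding symmetry.

The proof does not expand the likelihood uniformly in $f$. We differentiate the marginal likelihood of $\theta$ instead. For the priors above, its score depends on the prior only through the posterior mean of $f$ given $\theta$, and this mean is independent of the noise that multiplies it in the score. It therefore suffices that the posterior \emph{mean} be consistent, at no particular rate. We show that this holds for every bounded prior with the truth in its support, although a support condition does not in general make the posterior itself consistent \cite{BSW}.

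The coordinates $(\theta,h)$ are orthogonal in the sense of Cox and Reid \cite{CoxReid}, and $T_\theta$ is a form of Kato's transport of subspaces \cite{Kato}. Orthogonal parametrizations and $\theta$-dependent priors have been used before to reduce bias in Bayesian inference \cite{Lancaster,YCD,Walker}. The closest result is Walker's \cite{Walker}, for the partially linear model. It removes the shift condition, keeps the $n^{-1/4}$ rate and an equicontinuity condition, and asks whether the approach applies more widely. General semi-parametric BvM theorems are given in \cite{Castillo,BK,CR}; the rate-free version in \cite{BK} relies on entropy and domination conditions. Rosa \cite{Rosa} expresses the effect of the prior through its divergence along a vector field and obtains bounds on posterior contraction sets. Data-dependent priors are used in \cite{RayvdV}, and a problem that is nonlinear in $f$ is treated in \cite{MMV}. Our conditioning argument is related to Lindsay's conditional scores \cite{Lindsay}. The lemma on posterior means combines Verd\'u's identity \cite{Verdu} with a convexity argument familiar from spin glasses \cite{Panchenko}, and Theorem~\ref{thm:density} is in the spirit of Barron's Ces\`aro consistency \cite{Barron}.

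\subsection{Organization of the paper}
Section~\ref{sec:results} contains the general results. We apply them to concrete operators in Section~\ref{sec:examples} and to concrete priors in Section~\ref{sec:priors}. The longer proofs are in Section~\ref{sec:proofs}.

\subsection{Notation}
Hilbert space norms and operator norms are written $\|\cdot\|$, and the Euclidean norm is $|\cdot|$. The unit vectors of $\RR^d$ are $\iota_1,\dots,\iota_d$, and $\partial_j=\partial/\partial\theta_j$. Probabilities $\PP$, expectations $\EE$ and the $L^q$-norms $\|\cdot\|_q$ refer to $\dot W$, with the data generated by $(\theta_0,f_0)$. We use a version of $\ip{u,\dot W}$ that is jointly measurable in $u$ and the outcome. The signal-to-noise ratio $n$ is a positive real number. The standard normal density and upper tail are $\varphi$ and $\bar\Phi$, and $N(r,F)$ is the number of balls of radius $r$ needed to cover $F$.

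\section{General results}\label{sec:results}

Let $\Theta\subset\RR^d$ be a compact rectangle with nonempty interior. Suppose that $\theta\mapsto A_\theta$ is differentiable and that there are bounded operators $\Gamma_{\theta,j}:H\to H$ such that
\begin{equation}\label{eq:orth}
\tA_{\theta,j}:=\partial_jA_\theta-A_\theta\Gamma_{\theta,j}\qquad\text{satisfies}\qquad A_\theta^*\tA_{\theta,j}=0 .
\end{equation}
Then $\Gamma_{\theta,j}f$ is the least favorable direction for $\theta_j$, and $\ip{\tA_{\theta,j}f,\dot W}$ is the efficient score.

By a \emph{path} we mean a curve $c:[0,1]\to\Theta$ made of finitely many segments parallel to the coordinate axes. The \emph{transport} along $c$ is the operator $T_c=T(1)$, where
\[
T'(s)=-\sum_jc_j'(s)\,\Gamma_{c(s),j}T(s),\qquad T(0)=I .
\]
Reversing the path inverts $T_c$. By \eqref{eq:orth},
\begin{equation}\label{eq:transport}
\frac{d}{ds}A_{c(s)}T(s)=\sum_jc_j'(s)\,\tA_{c(s),j}T(s),\qquad \|A_{c(s)}T(s)f\|=\|A_{c(0)}f\| .
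\end{equation}

\begin{asspt}\label{ass}
\begin{enumerate}
\item[(i)] The map $\theta\mapsto A_\theta$ is continuously differentiable in operator norm.
\item[(ii)] Relation \eqref{eq:orth} holds with operators $\Gamma_{\theta,j}$ that are norm continuous in $\theta$.
\item[(iii)] $\sup_c\|T_c\|<\infty$, the supremum being over all paths.
\end{enumerate}
\end{asspt}

Item (iii) is automatic if $d=1$, since $T_c$ then depends only on the endpoints of $c$. In the paired model the whole assumption holds as soon as $\theta\mapsto K_\theta$ is continuously differentiable in operator norm, which we assume whenever we consider that model. Indeed, we can take
\[
\Gamma_{\theta,j}=(I+K_\theta^*K_\theta)^{-1}K_\theta^*\partial_jK_\theta ,
\]
and \eqref{eq:transport} gives $\|T_cf\|\le\|A_{c(1)}T_cf\|=\|A_{c(0)}f\|$.

At the true parameter the efficient information matrix and the normalized efficient score are
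\[
\tI=\bigl(\ip{\tA_{\theta_0,j}f_0,\tA_{\theta_0,k}f_0}\bigr)_{j,k},\qquad
\Delta=\tI^{-1}\bigl(\ip{\tA_{\theta_0,j}f_0,\dot W}\bigr)_j\sim N(0,\tI^{-1}).
\]
We call $(\theta_0,f_0)$ \emph{regular} if $\theta_0$ is interior to $\Theta$, the matrix $\tI$ is nonsingular, and $A_\theta f\ne A_{\theta_0}f_0$ for all $\theta\ne\theta_0$ and $f\in H$. In the paired model the last two conditions say that the vectors $\partial_jK_{\theta_0}f_0$ are linearly independent and that $K_\theta f_0\neq K_{\theta_0}f_0$ for $\theta\ne\theta_0$. We say that the \emph{BvM theorem holds at} $(\theta_0,f_0)$ if, as $n\to\infty$,
\begin{equation}\label{eq:bvm}
\mathcal D_n:=\Bigl\|\Pi(\theta\in\cdot\mid X^n)-N\Bigl(\theta_0+\frac{\Delta}{\sqrt n},\frac{\tI^{-1}}n\Bigr)\Bigr\|_{\TV}\to0\quad\text{in probability.}
\end{equation}

All our priors have the form $\Pi(d\theta,df)=p(\theta)\,d\theta\,\pi_\theta(df)$, where $p$ is a positive continuous density on $\Theta$ and the $\pi_\theta$ are Borel probability measures on $H$. We call $\Pi$ \emph{parallel} if $T_c$ maps $\pi_{c(0)}$ to $\pi_{c(1)}$ for every path $c$.

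For $d=1$, let $T_\theta$ be the transport from a fixed base point to $\theta$. The parallel priors are then exactly the laws of $(\theta,T_\theta h)$ with $h$ independent of $\theta$, and the law of $h$ is arbitrary. The same is true in any dimension if $T_c$ depends only on the endpoints of $c$.

Finally, we say that the \emph{posterior is bounded} if
\begin{equation}\label{eq:bounded}
\lim_{R\to\infty}\limsup_{n\to\infty}\EE\,\Pi\bigl(\|f\|>R\mid X^n\bigr)=0 .
\end{equation}
This holds if the prior has bounded support, and also if the posterior is consistent.

\begin{thm}\label{thm:main}
Let Assumption~\ref{ass} hold and let $(\theta_0,f_0)$ be regular. Let $\Pi$ be any parallel prior such that $f_0$ is in the support of $\pi_{\theta_0}$. If the posterior is bounded, then the BvM theorem holds at $(\theta_0,f_0)$.
\end{thm}

The prior only needs to be close to a parallel one, and no rate is required of the approximation. We use this in Section~\ref{sec:priors} to treat priors under which $\theta$ and $f$ are independent.

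\begin{cor}\label{cor:near}
Let Assumption~\ref{ass} hold, let $(\theta_0,f_0)$ be regular, and let $\Pi$ be parallel with $f_0$ in the support of $\pi_{\theta_0}$. Let $\Pi'=p(\theta)\,d\theta\,\pi'_\theta(df)$ be another prior. Suppose that for every $R$ there is a bounded function $\omega_R$, with $\omega_R(\theta)\to0$ as $\theta\to\theta_0$, such that
\[
e^{-\omega_R(\theta)}\pi_\theta(B)\le\pi'_\theta(B)\le e^{\omega_R(\theta)}\pi_\theta(B)\qquad\text{for all Borel sets }B\subset\{\|f\|\le R\}.
\]
If the posterior for $\Pi'$ is bounded, then it satisfies the BvM theorem at $(\theta_0,f_0)$.
\end{cor}

\begin{proof}
Condition both priors on the set $\{\|f\|_\theta\le R\}\subset\{\|f\|\le R\}$ defined in Step~1 of Section~\ref{sec:proofmain}. For large $R$ the conditioned $\Pi$ satisfies Theorem~\ref{thm:main}, so its marginal posterior concentrates at $\theta_0$. Up to normalization, the two marginal posterior densities differ by a factor between $e^{-\omega_R(\theta)}$ and $e^{\omega_R(\theta)}$. Their total variation distance therefore tends to zero in probability. Let $R\to\infty$ and use \eqref{eq:bounded} for $\Pi'$.
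\end{proof}

The next two theorems describe what happens without the boundedness condition.

\begin{thm}\label{thm:density}
Consider the paired model with $d=1$, and let $(\theta_0,f_0)$ be regular. For every parallel prior such that $f_0$ is in the support of $\pi_{\theta_0}$,
\[
\frac1N\int_0^N\EE\,\mathcal D_n\,dn\to0\qquad\text{as }N\to\infty .
\]
Consequently \eqref{eq:bvm} holds as $n\to\infty$ outside a subset of $(0,\infty)$ of asymptotic density zero.
\end{thm}

\begin{thm}\label{thm:counter}
Consider the paired model with $H$ infinite-dimensional, $\Theta=[-1,1]$ and $K_\theta=\theta I$. There exist a parallel prior and a regular point $(0,f_0)$, with $f_0$ in the support of $\pi_0$, such that \eqref{eq:bvm} fails along a sequence of integers $n$.
\end{thm}

One may ask whether some other change of variables $f=\Psi(\theta,h)$, linear or not, also works for all priors on $h$. Point masses for $h$ already decide this. If $\theta\mapsto K_\theta$ is twice continuously differentiable, define the \emph{curvature}
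\[
\mathcal R_{\theta,jk}=\partial_j\Gamma_{\theta,k}-\partial_k\Gamma_{\theta,j}+\Gamma_{\theta,j}\Gamma_{\theta,k}-\Gamma_{\theta,k}\Gamma_{\theta,j}.
\]

\begin{prop}\label{prop:converse}
Consider the paired model. Let $\theta\mapsto f_\theta\in H$ be continuously differentiable, and let $\pi_\theta$ be the point mass at $f_\theta$. The BvM theorem holds at a regular point $(\theta,f_\theta)$ if and only if $\partial_jf_\theta=-\Gamma_{\theta,j}f_\theta$ for all $j$ at that point. If this is so on an open set of $\theta$ and $\theta\mapsto K_\theta$ is twice continuously differentiable, then $\mathcal R_{\theta,jk}f_\theta=0$ on that set.
\end{prop}

\begin{proof}
The posterior is that of the parametric model with mean $A_\theta f_\theta$. The partial derivatives of this mean are $\tA_{\theta,j}f_\theta+A_\theta(\partial_jf_\theta+\Gamma_{\theta,j}f_\theta)$, and the two summands are orthogonal. The Fisher information is therefore $\tI$ plus the Gram matrix of the second summands. By the parametric BvM theorem \cite[Theorem 10.1]{vdV}, the posterior is asymptotically normal with this information as its precision and is centered by the corresponding score. Hence \eqref{eq:bvm} holds if and only if the second summands vanish. As $A_\theta$ is injective, this is the first assertion. The second is the identity $\partial_j\partial_kf_\theta=\partial_k\partial_jf_\theta$.
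\end{proof}

Conversely, if the curvature vanishes identically, then $T_c$ depends only on the endpoints of $c$, by the Frobenius theorem, and every prior on $h$ is allowed. In general, a law on $H$ extends to a parallel prior if and only if it is invariant under transport along the closed paths at the base point. Section~\ref{sec:deconv} gives an example. Apart from Corollary~\ref{cor:near}, our results do not cover priors without this invariance.

Condition \eqref{eq:bounded} follows from a crude form of the usual sieve conditions, with a fixed radius in place of a rate.

\begin{lemma}\label{lem:bounded}
Consider the paired model and a prior $f=S_\theta h$, where $h\sim\pi$ is independent of $\theta$ and $\theta\mapsto S_\theta$ is Lipschitz in operator norm. Let $f_0$ be in the support of $S_{\theta_0}h$. Suppose that there are constants $a,C>0$ and sets $F_n\subset\{\|h\|\le e^{Cn}\}$ such that, for large $n$,
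\[
\pi(F_n^c)\le e^{-an},\qquad \log N(C,F_n)\le Cn .
\]
Then the posterior is bounded.
\end{lemma}

\section{Example Applications}\label{sec:examples}

\subsection{Thermal Diffusivity and Self-adjoint Operators}\label{sec:heat}

\begin{prop}\label{prop:selfadj}
In the paired model with any $d$, let the $K_\theta$ be self-adjoint and commute with each other. Then the prior $f=(I+K_\theta^2)^{-1/2}h$ is parallel for every law of $h$.
\end{prop}

\begin{proof}
Since $\partial_jK_\theta$ commutes with $K_\theta$, we have $\partial_j(I+K_\theta^2)^{-1/2}=-\Gamma_{\theta,j}(I+K_\theta^2)^{-1/2}$.
\end{proof}

In the heat equation example of \cite{MVZ}, a temperature profile on $[0,1]$ is observed at times $0$ and $\tau$, and $\Theta\subset(0,\infty)$. In the sine basis,
\begin{equation}\label{eq:heat}
K_\theta e_k=\kappa_k(\theta)e_k,\qquad \kappa_k(\theta)=e^{-\theta\pi^2\tau k^2}.
\end{equation}
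Every pair with $\theta_0$ interior and $f_0\ne0$ is regular. To obtain a parallel prior, take any prior for the sine coefficients and divide the $k$th coefficient by $(1+\kappa_k(\theta)^2)^{1/2}$.

The proposition also covers operators that do not smooth at all. For $K_\theta=\theta I$ it gives the BvM theorem for the slope in an errors-in-variables model with infinitely many incidental parameters.

\subsection{Semi-blind Deconvolution and Fourier Multipliers}\label{sec:deconv}

Let $H$ be the space of real $1$-periodic square integrable functions. Let $K_\theta$ multiply the $k$th Fourier coefficient by $\kappa_k(\theta)$, where $\kappa_{-k}=\bar\kappa_k$. Call a law on $H$ \emph{phase invariant} if it is unchanged when the Fourier coefficients are multiplied by $e^{i\omega_k}$, for any real numbers with $\omega_{-k}=-\omega_k$. Centered stationary periodic Gaussian processes are phase invariant, and so are all their mixtures.

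\begin{prop}\label{prop:fourier}
In the paired model with any $d$, the prior $f=(I+K_\theta^*K_\theta)^{-1/2}h$ is parallel for every phase invariant law of $h$.
\end{prop}

\begin{proof}
The transport $T_c$ multiplies the $k$th coefficient by $\exp\bigl(-\int_c\bar\kappa_k\,d\kappa_k/(1+|\kappa_k|^2)\bigr)$. The modulus of this factor is $(1+|\kappa_k(c(0))|^2)^{1/2}(1+|\kappa_k(c(1))|^2)^{-1/2}$, and its phase does not affect the law.
\end{proof}

An example with $d=2$ is the periodic solution of $y'+\theta_2y=\theta_1f$ on $\Theta\subset(0,\infty)^2$, a simple version of the gene expression model that motivates \cite{MVZ}. Here $\kappa_k(\theta)=\theta_1/(\theta_2+2\pi ik)$, and every pair with $\theta_0$ interior and $f_0$ nonconstant is regular.

In semi-blind deconvolution, $K_\theta f=(g*f)(\cdot-\theta)$ and $\kappa_k(\theta)=g_ke^{-2\pi ik\theta}$. The map $\theta\mapsto K_\theta$ is continuously differentiable if $kg_k\to0$. If $\Theta\subset(-1/2,1/2)$, $\theta_0$ is interior, and the first Fourier coefficients of $g$ and $f_0$ are nonzero, then $(\theta_0,f_0)$ is regular. Now $K_\theta^*K_\theta$ does not depend on $\theta$. Hence every phase invariant prior on $f$ that is independent of $\theta$ is already parallel.

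With a single observation of $K_\theta f$, as in \cite{MV}, the space of functions has to be restricted. Let $g$ be even, let $H$ consist of the even functions, and let $\Theta$ have length less than $1/2$. Then $A_\theta=K_\theta$ satisfies \eqref{eq:orth} with $\Gamma_\theta=0$, because even and odd functions are orthogonal. Theorem~\ref{thm:main} then applies to every product prior.

\subsection{Curve Alignment and Unitary Evolutions}

Let $K_\theta=e^{\theta B}$ for a possibly unbounded skew-adjoint operator $B$ on a Hilbert space $H_0$. This includes the Schr\"odinger equation, and the alignment of two curves studied in \cite{CastilloBias}. Fix $s>1$ and let $H$ be the domain of $|B|^s$, with the graph norm. Parametrize the pair $(f,K_\theta f)$ by its midpoint $h=K_{\theta/2}f$:
\[
A_\theta h=(e^{-\theta B/2}h,\ e^{\theta B/2}h)\in H_0\times H_0 .
\]
By the spectral theorem, $\theta\mapsto A_\theta$ is continuously differentiable in operator norm. Moreover $\ip{A_\theta g,\dot A_\theta h}=-\frac12\ip{g,Bh}+\frac12\ip{g,Bh}=0$, with inner products of $H_0$, so that $\Gamma_\theta=0$ and $\tI=\frac12\|Bf_0\|_{H_0}^2$. Theorem~\ref{thm:main} applies to every prior under which $\theta$ and the midpoint are independent. For a prior supported on a ball of $H$, it gives the BvM theorem at every regular point of the support.

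\section{Results for specific priors}\label{sec:priors}

\subsection{Gaussian process priors and adaptive priors}

Every centered Gaussian law $\pi$ on $H$ has sieves as in Lemma~\ref{lem:bounded}. This follows from \cite[Theorem 2.1]{vdVvZ}, applied with $\eps_n=1$. The sieves constructed there are convex, symmetric and of radius $O(\sqrt n)$. By Anderson's inequality they also serve for any mixture of centered Gaussian laws whose covariances are dominated by one trace class operator.

Another example is the random series $h=\sum_{k\le J}Z_ke_k$, with $(e_k)$ an orthonormal basis, $J$ Poisson, and $Z_k$ independent standard normal variables. This is a standard rate-adaptive prior. Here $F_n$ can be taken to be the ball of radius $n$ in the span of the first $\lfloor n/\log n\rfloor$ basis vectors.

Theorem~\ref{thm:main} and Lemma~\ref{lem:bounded} now give the following.

\begin{prop}\label{prop:gauss}
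Consider the paired model with $d=1$. Let $h$ have one of the preceding laws, with full support in $H$, and let $f=T_\theta h$. Then the BvM theorem holds at every regular point of $\Theta\times H$.
\end{prop}

Thus a single prior, which may be chosen with the recovery of $f$ in mind, gives efficient inference on $\theta$ at every regular point.

\begin{ex}[Deconvolution]
Take $\theta$ and $f$ independent, with $f$ a centered stationary periodic Gaussian process of full support. By Section~\ref{sec:deconv}, the BvM theorem holds at every regular point. For a kernel with $|g_k|\asymp|k|^{-r}$, a prior of regularity $\alpha$ and a truth of regularity $\beta$, the conditions in \cite{MVZ} include $r>5/2$ and $\alpha<2\beta+2r-3/2$. We only need $r>1$.
\end{ex}

\subsection{Independent series priors}

For the heat equation the change of variables is so close to the identity that many priors do not need it. Let $f=\sum_k\sigma_kZ_ke_k$ be independent of $\theta$, the series being almost surely convergent in $H$. Let the $Z_k$ be i.i.d.\ with density $e^{-V}$, where $V$ is locally Lipschitz and $|zV'(z)|\le C(1+|z|^r)$ for some $r\ge0$. The sequence $(\sigma_k)$ is independent of $(Z_k)$ and may be random with any joint law. If $r>0$, we require that for fixed $a,b>0$ each $\sigma_k$ is either zero or at least $ak^{-b}$. This class includes Gaussian, $p$-exponential and heavy-tailed series, with random truncations or with spikes at zero.

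\begin{prop}\label{prop:series}
For the operator \eqref{eq:heat} and any such prior, the BvM theorem holds at every regular point at which $f_0$ is in the support and the posterior is bounded.
\end{prop}

\begin{proof}
We apply Corollary~\ref{cor:near}, with $\pi'_\theta$ the law of $f$ and $\pi_\theta$ the law of $\sum_k\lambda_k(\theta)\sigma_kZ_ke_k$, where
\[
\lambda_k(\theta)^2=\frac{1+\kappa_k(\theta_0)^2}{1+\kappa_k(\theta)^2}.
\]
The latter family is parallel by Proposition~\ref{prop:selfadj}. For some $\gamma>0$ we have $|\log\lambda_k(\theta)|\le C|\theta-\theta_0|e^{-\gamma k^2}$.

Given $(\sigma_k)$, both laws are products. The factors with $\sigma_k=0$ agree. For the other factors, the log density ratio at $f_k=\sigma_kz$ is $\log\lambda_k+V(z/\lambda_k)-V(z)$. On $\{|f_k|\le R\}$ its absolute value is at most $C_R|\theta-\theta_0|k^{br}e^{-\gamma k^2}$. Summing over $k$ gives the inequalities of the corollary with $\omega_R(\theta)=C_R'|\theta-\theta_0|$. These are preserved by integration over $(\sigma_k)$.
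\end{proof}

\begin{ex}[Heat equation]
For the Gaussian series with $\sigma_k=k^{-1/2-\alpha}$, the posterior is bounded by Lemma~\ref{lem:bounded}. So the BvM theorem holds for every $\alpha>0$ and every nonzero $f_0\in L^2[0,1]$. In \cite{MVZ} it is obtained for $1/2<\alpha<2\beta-1/2$, where $\beta$ is the regularity of $f_0$, and simulations there show a bias for larger $\alpha$. That bias is a finite-sample effect.
\end{ex}

\section{Proofs}\label{sec:proofs}

Throughout, $\mu_0=A_{\theta_0}f_0$. For $u\in G$ let
\[
L(u)=\exp\bigl(\sqrt n\ip{u,\dot W}-\tfrac n2\|u\|^2\bigr)
\]
be the likelihood ratio of the mean $\mu_0+u$ to the true mean $\mu_0$. If $w$ is a unit vector and $\ip{w,u}\ge\kappa>0$, then the Cameron--Martin formula gives
\begin{equation}\label{eq:test}
\EE\bigl[L(u)\,1\{\ip{w,\dot W}\le\kappa\sqrt n/2\}\bigr]\le e^{-n\kappa^2/8},\qquad
\PP\bigl(\ip{w,\dot W}>\kappa\sqrt n/2\bigr)\le e^{-n\kappa^2/8}.
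\end{equation}
Let $\nu$ be a probability measure on $G$ with $\nu(\|u\|\le\rho)\ge e^{-n\rho^2}$. Jensen's inequality for $\nu$ conditioned on this ball gives
\begin{equation}\label{eq:evidence}
\log\int L\,d\nu\ge-\tfrac32n\rho^2+\sqrt n\ip{m,\dot W},
\end{equation}
where $m$ is the conditional mean, so that $\|m\|\le\rho$. In particular, if $0$ is in the support of $\nu$, then for every $a>0$ we have $\int L\,d\nu\ge e^{-an}$ with probability tending to one.

\subsection{Consistency of posterior means}

\begin{lemma}\label{lem:mean}
Let $\nu$ be a probability measure on $\{u\in G:\|u\|\le R\}$, and put
\[
Z=\int L\,d\nu,\qquad \bar u_n=\frac1Z\int uL(u)\,\nu(du),\qquad D_n=-\EE\log Z .
\]
\begin{enumerate}
\item[(i)] We have $\EE\|\bar u_n\|^2\le R\sqrt{2D_n/n}$ and $\int_0^N\EE\|\bar u_n\|^2\,dn=2D_N$.
\item[(ii)] If $\nu(\|u\|\le\rho)\ge e^{-n\rho^2}$ and $n\rho^2\ge1$, then $D_n\le\frac32n\rho^2$. Moreover, for every unit vector $v$ and every $q\ge1$,
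\[
\bigl\|\bigl(|\ip{\bar u_n,v}|-2\rho\bigr)_+\bigr\|_q\le C_q/\sqrt n ,
\]
where $C_q$ depends only on $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i). For $\beta\in\RR$ let
\[
F(\beta)=\EE\log\int\exp\bigl(\beta\ip{u,\dot W}-\tfrac12\beta^2\|u\|^2\bigr)\,\nu(du).
\]
Then $F(\sqrt n)=-D_n$, and $F\le0$ by Jensen's inequality. Since $\nu$ has bounded support, $Z$ and $1/Z$ have moments of all orders, and we may differentiate under the integral signs. At $\beta=\sqrt n$, Gaussian integration by parts gives
\[
\EE\Bigl[\ip{u,\dot W}\frac{L(u)}Z\Bigr]=\beta\,\EE\Bigl[\bigl(\|u\|^2-\ip{u,\bar u_n}\bigr)\frac{L(u)}Z\Bigr].
\]
Integrating over $\nu$, we find $F'(\beta)=-\beta\,\EE\|\bar u_n\|^2$. This proves the integral formula, which is the identity of \cite{Verdu}.

Next, $F(\beta)+\frac12\beta^2R^2$ is convex. Indeed, each exponent $\beta\ip{u,\dot W}+\frac12\beta^2(R^2-\|u\|^2)$ is convex in $\beta$, and mixtures of log-convex functions are log-convex. The tangent inequality at $\beta=\sqrt n$ gives, for $s>0$,
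\[
0\ge F(\beta-s)\ge-D_n+s\sqrt n\,\EE\|\bar u_n\|^2-\tfrac12s^2R^2 .
\]
Divide by $s$ and optimize over $s$ to obtain the first assertion.

(ii). The bound on $D_n$ is the expectation of \eqref{eq:evidence}. Let $b=\sqrt n\rho v$, and let $Z_b$ be $Z$ evaluated at $\dot W+b$. By Jensen's inequality,
\[
Z_b=\int L(u)e^{\sqrt n\ip{u,b}}\,\nu(du)\ge Z\,e^{n\rho\ip{\bar u_n,v}} .
\]
By the Cameron--Martin formula, $Y=Z_b\exp(-\ip{b,\dot W}-\|b\|^2/2)$ has mean $\EE Z=1$. Hence $\PP(\log Y>y)\le e^{-y}$. Combining the last display with \eqref{eq:evidence} gives
\[
\ip{\bar u_n,v}\le2\rho+\frac{\log Y}{n\rho}+\frac{\ip{\rho v-m,\dot W}}{\sqrt n\rho}.
\]
Here $n\rho\ge\sqrt n$ and $\|\rho v-m\|\le2\rho$. Apply this to $v$ and to $-v$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proofmain}

Let $S_\theta$ be the transport from $\theta_0$ to $\theta$ along the path that changes the coordinates one at a time, in their natural order. It is norm continuous in $\theta$, equals $I$ at $\theta_0$, and maps $\pi_{\theta_0}$ to $\pi_\theta$.

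\medskip\noindent\textbf{Step 1: reduction to bounded priors.}
Let $\|f\|_\theta=\sup_c\|T_cf\|$, the supremum being over the paths that start at $\theta$. By Assumption~\ref{ass}(iii), this is a norm with $\|f\|\le\|f\|_\theta\le C\|f\|$. It is preserved by transport, because paths can be reversed and concatenated. In particular $\|f\|_\theta=\|S_\theta^{-1}f\|_{\theta_0}$ is continuous in $(\theta,f)$.

For $R>\|f_0\|_{\theta_0}$ let $\Pi_R$ be $\Pi$ conditioned on $\{\|f\|_\theta\le R\}$. This prior is parallel, has the same density $p$, and still has $f_0$ in the support of its conditional law at $\theta_0$. The posteriors for $\Pi$ and $\Pi_R$ are within $2\Pi(\|f\|>R/C\mid X^n)$ of each other in total variation. By \eqref{eq:bounded} it suffices to prove the theorem for each $\Pi_R$. So we assume from now on that all $\pi_\theta$ are concentrated on $\{\|f\|\le R\}$.

Let $\nu_\theta$ be the law of $A_\theta f-\mu_0$ under $\pi_\theta$, and let $Z(\theta)=\int L\,d\nu_\theta$. The marginal posterior density is proportional to $p(\theta)Z(\theta)$. Let $\hat f_\theta$ be the posterior mean of $f$ given $\theta$. Then $\bar u_\theta:=A_\theta\hat f_\theta-\mu_0$ is the mean in Lemma~\ref{lem:mean} for $\nu=\nu_\theta$. By the support condition and the continuity of $A_\theta S_\theta$,
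\begin{equation}\label{eq:support}
\text{for every $\rho>0$ there is $\eta>0$ such that}\quad\inf_{|\theta-\theta_0|\le\eta}\nu_\theta(\|u\|\le\rho)>0 .
\end{equation}
So for large $n$, Lemma~\ref{lem:mean}(ii) applies with this $\rho$ to all these $\nu_\theta$ at once.

\medskip\noindent\textbf{Step 2: consistency for $\theta$.}
For $\theta\ne\theta_0$ the set $\{A_\theta f:\|f\|\le R\}$ is convex and weakly compact, and by regularity it does not contain $\mu_0$. Hence there are a unit vector $w$ and $\kappa>0$ with $\ip{w,A_\theta f-\mu_0}\ge2\kappa$ whenever $\|f\|\le R$. By norm continuity, the same holds with $\kappa$ in place of $2\kappa$ on a neighborhood of $\theta$.

Given $\eta>0$, cover $\{\theta\in\Theta:|\theta-\theta_0|\ge\eta\}$ by finitely many such neighborhoods. By \eqref{eq:test} and Markov's inequality, the integral of $pZ$ over this set is exponentially small in $n$, with probability tending to one. By \eqref{eq:support}, the point $0$ is in the support of $\int\nu_\theta\,p(\theta)\,d\theta$. The remark after \eqref{eq:evidence} now shows that
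\begin{equation}\label{eq:consistent}
\Pi(|\theta-\theta_0|>\eta\mid X^n)\to0\quad\text{in probability, for every }\eta>0 .
\end{equation}

\medskip\noindent\textbf{Step 3: the score of the marginal likelihood.}
Let $T_s$ be the transport along the segment from $\theta$ to $\theta+s\iota_j$. Because the prior is parallel,
\[
Z(\theta+s\iota_j)=\int L\bigl(A_{\theta+s\iota_j}T_sf-\mu_0\bigr)\,\pi_\theta(df).
\]
For fixed $n$ and any $q$, the map $u\mapsto L(u)$ is continuously differentiable from $G$ to $L^q(\PP)$, uniformly on bounded sets. The variables $Z(\theta)$ and $1/Z(\theta)$ have moments of all orders, uniformly in $\theta$. So we may differentiate in $L^q(\PP)$. Using \eqref{eq:transport} and $\ip{A_\theta f,\tA_{\theta,j}f}=0$, we obtain
\begin{equation}\label{eq:score}
\frac1{\sqrt n}\,\partial_j\log Z(\theta)=\sqrt n\,\ip{\mu_0,\tA_{\theta,j}\hat f_\theta}+\int\ip{\tA_{\theta,j}f,\dot W}\,\Pi(df\mid\theta,X^n).
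\end{equation}
By Fubini's theorem, $\log Z$ is almost surely in the Sobolev space $W^{1,q}$ of the interior of $\Theta$, with weak partial derivatives given by \eqref{eq:score}. We fix $q>d\vee2$ and replace $\log Z$ by its continuous version. This does not change the posterior.

The posterior $\Pi(\cdot\mid\theta,X^n)$ depends on $\dot W$ only through the variables $\ip{A_\theta g,\dot W}$, $g\in H$. By \eqref{eq:orth}, these are independent of the variables $\ip{\tA_{\theta,j}g,\dot W}$, $g\in H$. Therefore
\begin{equation}\label{eq:noise}
\int\ip{\tA_{\theta,j}f,\dot W}\,\Pi(df\mid\theta,X^n)=(\tI\Delta)_j+\ip{(\tA_{\theta,j}-\tA_{\theta_0,j})f_0,\dot W}+\zeta_{\theta,j},
\end{equation}
where, conditionally on the first family of variables, $\zeta_{\theta,j}$ is centered normal with standard deviation $\|\tA_{\theta,j}(\hat f_\theta-f_0)\|$.

\medskip\noindent\textbf{Step 4: expansion of the score.}
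Write $\delta=\theta-\theta_0$ and $t=\sqrt n\delta$, and define
\[
r_n(t)=\log Z(\theta_0+t/\sqrt n)-\log Z(\theta_0)-t^T\tI\Delta+\tfrac12t^T\tI t .
\]
Let $\eps\in(0,1)$. Constants $C$ do not depend on $\eps$, $n$ or $\theta$. We claim that there is $\eta>0$ such that, for all large $n$ and $|t|\le\eta\sqrt n$,
\begin{equation}\label{eq:gradient}
|\nabla r_n(t)|\le C\eps|t|+\xi_n(t),\qquad\text{where }\xi_n(t)\ge0\text{ and }\|\xi_n(t)\|_q\le C\eps .
\end{equation}
We choose a small $\rho$ depending on $\eps$, then a small $\eta$ as in \eqref{eq:support}, and finally take $n$ large.

We first compare $\tA_{\theta,j}$ with $A_\theta$. By \eqref{eq:transport}, for $g\in H$,
\[
\Bigl\|\int_0^s\tA_{\theta+y\iota_j,j}T_yg\,dy\Bigr\|=\|A_{\theta+s\iota_j}T_sg-A_\theta g\|\le2\|A_\theta g\| .
\]
There is $s=s(\eps)>0$ such that $\|\tA_{\theta+y\iota_j,j}T_y-\tA_{\theta,j}\|\le\eps$ for all $y\le s$ and all $\theta$ near $\theta_0$. Hence, with $C_\eps=2/s$,
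\begin{equation}\label{eq:compare}
\|\tA_{\theta,j}g\|\le\eps\|g\|+C_\eps\|A_\theta g\| .
\end{equation}

Consider now \eqref{eq:noise}. The $L^q$-norm of the middle term tends to zero as $\delta\to0$. By \eqref{eq:compare},
\[
\|\tA_{\theta,j}(\hat f_\theta-f_0)\|\le2R\eps+C_\eps\bigl(\|\bar u_\theta\|+C|\delta|\bigr).
\]
Since $\bar u_\theta$ is bounded, Lemma~\ref{lem:mean} gives $\EE\|\bar u_\theta\|^q\le C\,\EE\|\bar u_\theta\|^2\le C\rho$. So $\|\zeta_{\theta,j}\|_q\le C\eps$ if $\rho$ and $\eta$ are small.

It remains to treat the first term on the right of \eqref{eq:score}. By Assumption~\ref{ass}(i),
\begin{equation}\label{eq:mu0}
\mu_0=A_\theta\Bigl(f_0-\sum_k\delta_k\Gamma_{\theta_0,k}f_0\Bigr)-\sum_k\delta_k\tA_{\theta_0,k}f_0+o(|\delta|).
\end{equation}
The first summand is orthogonal to the range of $\tA_{\theta,j}$. Put $a_{jk}=\tA_{\theta_0,j}^*\tA_{\theta_0,k}f_0$. Using $\|\hat f_\theta\|\le R$, we get
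\begin{equation}\label{eq:drift}
\sqrt n\,\ip{\mu_0,\tA_{\theta,j}\hat f_\theta}=-(\tI t)_j-\sum_kt_k\ip{a_{jk},\hat f_\theta-f_0}+o(1)|t| ,
\end{equation}
where the $o(1)$ term is bounded by a deterministic function of $\delta$ that tends to zero with $\delta$.

Since \eqref{eq:compare} holds for every $\eps$, the operator $\tA_{\theta_0,j}$ vanishes on the kernel of $A_{\theta_0}$. So $a_{jk}$ is orthogonal to this kernel, and hence lies in the closure of the range of $A_{\theta_0}^*$. Choose $v_{jk}\in G$ with $\|a_{jk}-A_{\theta_0}^*v_{jk}\|\le\eps$. Then
\[
|\ip{a_{jk},\hat f_\theta-f_0}|\le2R\eps+R\,\|v_{jk}\|\,\|A_\theta-A_{\theta_0}\|+|\ip{v_{jk},\bar u_\theta}| .
\]
Take $\rho$ so small that $\rho\|v_{jk}\|\le\eps$ for all $j,k$. By Lemma~\ref{lem:mean}(ii), the last term is at most $2\eps$ plus a variable of $L^q$-norm at most $C_q\|v_{jk}\|/\sqrt n$. After multiplication by $|t|\le\eta\sqrt n$, this variable has $L^q$-norm at most $C_q\|v_{jk}\|\eta$. For small $\eta$, the last two terms of \eqref{eq:drift} are therefore bounded as in \eqref{eq:gradient}. This proves the claim.

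\medskip\noindent\textbf{Step 5: integration.}
Let $B_y$ be the ball of radius $y\le\eta\sqrt n$ around $0$ in $\RR^d$. Since $q>d$ and $r_n(0)=0$, Morrey's inequality and \eqref{eq:gradient} give
\[
\sup_{B_y}|r_n|\le Cy\Bigl(\frac1{|B_y|}\int_{B_y}|\nabla r_n|^q\Bigr)^{1/q}\le C\eps y^2+Cy\,\Xi_y ,
\]
where $\Xi_y=\bigl(|B_y|^{-1}\int_{B_y}\xi_n^q\bigr)^{1/q}$ satisfies $\EE\,\Xi_y\le C\eps$. Use the radii $y_k=2^{-k}\eta\sqrt n$, $k\ge0$, that are at least $1$. Every $t$ with $|t|\le\eta\sqrt n$ satisfies $|t|\le y_k\le2(|t|\vee1)$ for one of them. Thus
\begin{equation}\label{eq:sup}
\EE\sup_{|t|\le\eta\sqrt n}\frac{|r_n(t)|}{1+|t|^2}\le C\eps+C\sum_k\frac{\EE\,\Xi_{y_k}}{y_k}\le C\eps .
\end{equation}
By \eqref{eq:consistent} and \eqref{eq:sup}, we can choose $\eta_n\to0$ with $\eta_n\sqrt n\to\infty$ such that both the posterior mass of $\{|\theta-\theta_0|>\eta_n\}$ and the supremum over $|t|\le\eta_n\sqrt n$ tend to zero in probability. On the latter set, the posterior density of $t$ is proportional to
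\[
\frac{p(\theta_0+t/\sqrt n)}{p(\theta_0)}\exp\bigl(t^T\tI\Delta-\tfrac12t^T\tI t+r_n(t)\bigr).
\]
As $\tI$ is positive definite, dominated convergence shows that this function, extended by zero, converges in $L^1(\RR^d)$ to $\exp(t^T\tI\Delta-\frac12t^T\tI t)$, in probability. This gives \eqref{eq:bvm}. \qed

\subsection{Proof of Theorem~\ref{thm:density}}

We repeat the preceding argument for $\Pi_R$, with bounds that do not depend on $R$. Since $\|A_\theta g\|\ge\|g\|$, the sets $\{f:\|A_\theta f-\mu_0\|\le1\}$ are contained in $\{\|f\|_\theta\le R\}$ for large $R$. Conditioning only increases the probabilities of their subsets. So \eqref{eq:support}, and with it the lower bound on $\int pZ\,d\theta$, holds uniformly in large $R$.

\emph{Consistency.} Let $Q_\theta=I-A_\theta(A_\theta^*A_\theta)^{-1}A_\theta^*$ be the projection onto the orthogonal complement of the range of $A_\theta$, which is closed. By regularity and compactness, $\|Q_\theta\mu_0\|\ge\kappa>0$ on $\{|\theta-\theta_0|\ge\eta\}$. On this set the unit vector $w_\theta=-Q_\theta\mu_0/\|Q_\theta\mu_0\|$ satisfies $\ip{w_\theta,A_\theta f-\mu_0}\ge\kappa$ for all $f\in H$. Since $w_\theta$ is continuously differentiable, the process $\ip{w_\theta,\dot W}$ has a continuous version. So the event $\{\sup_\theta\ip{w_\theta,\dot W}\le\kappa\sqrt n/2\}$ has probability tending to one. By \eqref{eq:test} and Fubini's theorem, \eqref{eq:consistent} holds uniformly in $R$.

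\emph{The score.} In \eqref{eq:noise} we now use that $\|\hat f_\theta-f_0\|\le\|\bar u_\theta\|+C|\delta|$. This gives $\EE|\zeta_\theta|\le C\,\EE\|\bar u_\theta\|+C|\delta|$. For the first term of \eqref{eq:score}, put $v_\theta=A_\theta(A_\theta^*A_\theta)^{-1}\tA_\theta^*\mu_0$. By \eqref{eq:mu0}, we have $\|v_\theta\|\le C|\delta|$ and
\[
\ip{\mu_0,\tA_\theta\hat f_\theta}=\ip{\mu_0,\tA_\theta f_0}+\ip{v_\theta,A_\theta(\hat f_\theta-f_0)}=-\tI\delta+o(|\delta|)+\ip{v_\theta,\bar u_\theta}.
\]
Apply Lemma~\ref{lem:mean}(ii) with $\rho=\eps$; its constants do not involve $R$. For small $\eta$, large $n$ and $|t|\le\eta\sqrt n$ we obtain
\[
|r_n'(t)|\le C\eps|t|+\xi_n(t),\qquad \EE\,\xi_n(t)\le C\eps+C\,\EE\|\bar u_\theta\| .
\]
Integrate from $0$ to $t$, and use that $1+t^2\ge1+s^2$ for $|s|\le|t|$. This gives
\[
\EE\sup_{|t|\le\eta\sqrt n}\frac{|r_n(t)|}{1+t^2}\le C\eps+C\int_{|\delta|\le\eta}\frac{\sqrt n}{1+n\delta^2}\,\EE\|\bar u_\theta\|\,d\theta .
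\]

\emph{Averaging over $n$.} For $n\in[N,2N]$ the weight in the last integral is at most $\sqrt{2N}/(1+N\delta^2)$, which has a bounded integral. By Lemma~\ref{lem:mean}, for large $N$ and all $|\delta|\le\eta$,
\[
\frac1N\int_N^{2N}\EE\|\bar u_\theta\|^2\,dn\le\frac{2D_{2N}}N\le6\eps^2 .
\]
So the average of the expected supremum over $n\in[N,2N]$ is at most $C\eps$, uniformly in $R$.

The end of Step~5 is a deterministic argument. It shows that $\mathcal D_n$ is small whenever $\Delta$ is bounded, $\eta\sqrt n$ is large, and $\eta$, the supremum and the posterior mass of $\{|\delta|>\eta\}$ are small. Hence $N^{-1}\int_N^{2N}\EE\,\mathcal D_n\,dn\to0$ for the priors $\Pi_R$, uniformly in large $R$. For fixed $n$, the posterior for $\Pi_R$ converges almost surely in total variation to the posterior for $\Pi$ as $R\to\infty$. By bounded convergence the same limit holds for $\Pi$. Splitting $[0,N]$ into dyadic intervals finishes the proof. \qed

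\subsection{Proof of Theorem~\ref{thm:counter}}

The prior is built from products of random energy models \cite{Derrida} near their critical temperature.

By Proposition~\ref{prop:selfadj}, the prior $f=(1+\theta^2)^{-1/2}h$ is parallel for any law $\pi$ of $h$. Put $\chi=\arctan\theta$, and write $X^n=(X^{(1)},X^{(2)})$ and $\dot W=(\dot W^{(1)},\dot W^{(2)})$. The marginal likelihood is
\[
m(\theta)=\int\exp\bigl(n\ip{h,\cos\chi\,X^{(1)}+\sin\chi\,X^{(2)}}-\tfrac n2\|h\|^2\bigr)\,\pi(dh).
\]
At $\theta_0=0$ we have $X^{(2)}=\dot W^{(2)}/\sqrt n$ and $\tI\Delta=\ip{f_0,\dot W^{(2)}}$.

\emph{The prior.} For $k\ge1$ define the following numbers, suppressing the index $k$:
\[
J=8^k,\quad n=J^4,\quad x=\sqrt n\,(1-1/J),\quad M=\Bigl\lceil\frac1{J\bar\Phi(x)}\Bigr\rceil,\quad w=Me^{n/2-\sqrt nx}.
\]
We use the bounds $x\bar\Phi(x)\le\varphi(x)\le2x\bar\Phi(x)$ and $1/J\le M\bar\Phi(x)\le2/J$. They give $w\le C\sqrt n\,e^{n/(2J^2)}$, so that $J\log(1+w)=O(n/J)$.

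Take an orthonormal family consisting of vectors $e_k$ and $e_{k,l,i}$, with $l\le J$ and $i\le M$. Let $f_0=\sum_k2^{-k}e_k$. Let $h=\sum_kh_k$, with independent terms
\[
h_k=\begin{cases}
2^{-k}e_k+\sum_{l\le J}b_{k,l}&\text{with probability }2^{-k-1},\\
2^{-k}e_k&\text{with probability }e^{-n},\\
0&\text{otherwise.}
\end{cases}
\]
Here the $b_{k,l}$ are independent. Each equals $0$ with probability $1/(1+w)$, and is otherwise uniform on $\{e_{k,l,i}:i\le M\}$. Almost surely only finitely many $h_k$ are nonzero. Every partial sum of $f_0$ is an atom of $\pi$, so $f_0$ is in the support.

\emph{Reduction to one block.} Consider the $k$th value of $n$, and let $\theta=t/\sqrt n$ with $t\in[1,2]$. Define
\[
U(t)=\log\frac{m(\theta)}{m(-\theta)}-2\sqrt n\sin\chi\,\ip{f_0,\dot W^{(2)}} .
\]
If \eqref{eq:bvm} held along these $n$, then the posterior density of $t$ would approach the $N(\Delta,\tI^{-1})$ density in $L^1$. Comparing its values at $t$ and $-t$, we would obtain $\int_1^2\PP(|U(t)|>1/2)\,dt\to0$. By Fatou's lemma it suffices to show that $\liminf_k\PP(|U(t)|>1/2)$ is bounded away from zero on $[1,2]$.

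The function $m$ is the product of a factor $m_k$ coming from $h_k$ and an independent factor coming from the other terms. Accordingly $U=U_k+U'$ with independent summands, where
\[
U_k=\log\frac{m_k(\theta)}{m_k(-\theta)}-2\sqrt n\sin\chi\;2^{-k}\ip{e_k,\dot W^{(2)}}.
\]
Changing the sign of $\dot W^{(2)}$ interchanges $\theta$ and $-\theta$, so $U_k$ is symmetric. Hence $\PP(|U|>1/2)\ge\frac12\PP(|U_k|>1/2)$.

Let $g_{l,i}(\theta)=\ip{e_{k,l,i},\cos\chi\,\dot W^{(1)}+\sin\chi\,\dot W^{(2)}}$ and $V_l(\theta)=\sum_{i\le M}e^{\sqrt n(g_{l,i}(\theta)-x)}$. By the choice of $w$,
\[
m_k(\theta)=1-2^{-k-1}-e^{-n}+E(\theta)\Bigl[e^{-n}+\frac{2^{-k-1}}{(1+w)^J}\prod_{l\le J}\bigl(1+V_l(\theta)\bigr)\Bigr],
\]
where
\[
\log E(\theta)=n4^{-k}(\cos\chi-\tfrac12)+\sqrt n\,2^{-k}\ip{e_k,\cos\chi\,\dot W^{(1)}+\sin\chi\,\dot W^{(2)}}.
\]
Now $\log E(\pm\theta)=\frac12n4^{-k}(1+o_P(1))$, whereas $k+J\log(1+w)=o(n4^{-k})$. Since $V_l\ge0$, the term containing the product dominates the others. Therefore
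\[
U_k=\sum_{l\le J}Y_l+o_P(1),\qquad Y_l=\log\frac{1+V_l(\theta)}{1+V_l(-\theta)} .
\]
The $Y_l$ are independent, identically distributed and symmetric. By L\'evy's inequality \cite[Proposition 2.3]{LT}, $\PP(|\sum_lY_l|>1)\ge\frac12\PP(\max_l|Y_l|>1)$. So it remains to show that $\PP(Y_1>1)\ge a/J$ for a constant $a>0$ and all large $k$.

\emph{One factor.} Let $G_i=g_{1,i}(-\theta)$. Then $g_{1,i}(\theta)=\cos(2\chi)G_i+\sin(2\chi)G_i'$, where all $G_i$ and $G_i'$ are independent standard normal variables. Moreover $1-\cos2\chi\le8/n$ and $\sqrt n\sin2\chi\ge1$. Let $\mathcal E_i$ be the event that
\[
x-\frac1{\sqrt n}\le G_i\le x,\qquad G_i'\ge13,\qquad\max_{j\ne i}G_j<x-\frac1{\sqrt n},\qquad\sum_{j\ne i}e^{\sqrt n(G_j-x)}\le16 .
\]
These events are disjoint. On $\mathcal E_i$ we have $V_1(-\theta)\le17$ and $\sqrt n(g_{1,i}(\theta)-x)\ge-1-8+13=4$. Hence $Y_1\ge\log((1+e^4)/18)>1$.

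The first two conditions have probability at least $\bar\Phi(13)\varphi(x)/\sqrt n\ge\frac12\bar\Phi(13)\bar\Phi(x)$, and they are independent of the last two. The third fails with probability at most $M\bar\Phi(x-1/\sqrt n)\le(1+2e)M\bar\Phi(x)\to0$. For the fourth, note that
\[
\EE\sum_{j\le M}e^{\sqrt n(G_j-x)}1\{G_j\le x\}=Me^{n/2-\sqrt nx}\,\bar\Phi(\sqrt n-x)\le\frac{M\varphi(x)}{\sqrt n-x}\le4 .
\]
By Markov's inequality, the last two conditions hold together with probability at least $1/2$ for large $k$. Thus $\PP(Y_1>1)\ge\frac14\bar\Phi(13)M\bar\Phi(x)\ge\frac14\bar\Phi(13)/J$. \qed

\subsection{Proof of Lemma~\ref{lem:bounded}}

Use a grid of mesh $e^{-Cn}$ in $\Theta$ and the Lipschitz property of $S_\theta$. For some constant $C'$, the set $\{S_\theta h:\theta\in\Theta,\ h\in F_n\}$ is then covered by $e^{C'n}$ balls of radius $C'$. Choose $\kappa$ with $\kappa^2/8>C'$. For each ball whose center $g$ satisfies $\|g-f_0\|\ge\kappa+C'$, let $w=((g-f_0)/\|g-f_0\|,0)\in H\times H$. Then $\ip{w,A_\theta f-\mu_0}\ge\kappa$ for all $f$ in the ball and all $\theta$.

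By \eqref{eq:test} and a union bound, with probability tending to one $\ip{w,\dot W}\le\kappa\sqrt n/2$ for all these $w$. On this event, the integral of $L(A_\theta f-\mu_0)$ with respect to the prior over $\{\|f-f_0\|>\kappa+2C'\}$ has expectation at most $e^{-n\kappa^2/8}+e^{-an}$. The point $0$ is in the support of the prior law of $A_\theta f-\mu_0$. By the remark after \eqref{eq:evidence}, the posterior mass of $\{\|f-f_0\|>\kappa+2C'\}$ therefore tends to zero in probability. \qed

\end{document}
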